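\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Rp}{R_{\perp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\al}{^{(\alpha)}}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
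\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Thaler--Milton bounds on the volume of an inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thaler and Milton bounded the volume of an inclusion in a two- or three-dimensional body with known complex conductivities from one boundary measurement. Their strongest bounds come from testing whether two elliptic disks intersect. We give a short proof of their results. In a suitable complex coordinate both ellipses are circles with explicit centers and radii, so the test reduces to the triangle inequality. The resulting formula also decides a degenerate case in which the original test can fail. It shows that the admissible volume fractions can form a strictly smaller set than the one given by the elementary bounds, and a convexity argument shows that this set is always an interval.
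\end{abstract}

\section{Introduction}

In electrical impedance tomography one tries to learn about the interior of a body $\Omega$ from the voltage and current at its surface; see \cite{Borcea} for a survey. At nonzero frequency the conductivity is complex. We consider a body made of two known materials, with conductivity
\[
 \sigma=\sigma\one\chi\one+\sigma\two\chi\two,
\]
where $\chi\al$ is the indicator function of phase $\alpha$. The voltage $V$, electric field $\E$ and current density $\J$ satisfy
\begin{equation}\label{pde}
 \E=-\nabla V,\qquad \J=\sigma\E,\qquad \nabla\cdot\J=0\qquad\text{in }\Omega.
\end{equation}
The problem is to bound the volume fraction $f\one$ of phase 1, given one pair $(V,\J\cdot\n)$ on $\partial\Omega$, where $\n$ is the outward unit normal.

Size estimates based on elliptic theory were obtained by Kang, Seo, and Sheen \cite{KSS} and Alessandrini and Rosset \cite{AR} for real conductivities, and by Beretta, Francini, and Vessella \cite{BFV} for complex ones. Kang, Kim, and Milton \cite{KKM} found explicit bounds in the plane by the translation method. Kang, Kim, Lee, Li, and Milton \cite{KKLLM} extended that approach to complex conductivities, using two measurements.

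The results reproved here are due to Thaler and Milton \cite{TM}. They use the splitting method of Milton and Nguyen \cite{MN}, which combines measured averages with the positivity of variances in each phase. Their Theorems 4.1 and 6.1 give explicit ``elementary'' bounds. Their Theorems 5.1 and 6.2 describe the full set of values $f$ that the method allows, the last being the strongest result of the paper. To reach these, they solve a real linear system by computer algebra, write out the twelve coefficients of two conics, and analyze the conics in seven lemmas. The outcome is a test involving a discriminant and two further polynomials, to be evaluated numerically. The same matrices were later used by Bardsley et al.\ \cite{Bardsley} to obtain breakdown criteria. We know of no other proof of the two theorems.

We instead arrange the four real power measurements as the two complex averages $\avg{\overline\E\cdot\J}$ and $\avg{\E\cdot\J}$. The first fixes the traces of the unknown matrices. The second fixes a weighted sum $W_f$ of their trace-free parts, regarded as complex numbers. Positivity bounds the moduli of the two summands by known numbers $\rho_f\one$ and $\rho_f\two$. So a value $f$ within the elementary bounds is allowed exactly when
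\[
 |W_f|\le\rho_f\one+\rho_f\two .
\]
The extra information available in two dimensions only shrinks the radii. No system has to be solved explicitly, and the coefficients of the conics are never needed.

Our Theorems \ref{thm:elem}, \ref{thm:main}, \ref{thm:elem2} and \ref{thm:main2} correspond to the theorems with the same numbers in the arXiv version of \cite{TM}. One correction is necessary. The discriminant test in Theorems 5.1 and 6.2 of \cite{TM} is derived by dividing by a coefficient $\mu_5$, and an example shows that it can be false when $\mu_5=0$. We prove the test whenever $\mu_5\ne0$, and we prove the inequality above with no exception. We also answer two questions left open in \cite{TM}: the allowed set is always connected, and Theorem 5.1 can improve on Theorem 4.1.

The framework, the definitions of admissibility, and the variance argument for the elementary bounds are those of \cite{TM}; we include them so that the proof is complete. The coordinates we put on symmetric matrices are classical. They are the bulk and shear components of plane elasticity (see, for example, \cite{MN}) and the variance and pseudo-variance of complex statistics \cite{PB}. Our contribution is to notice that they decouple the constraints of \cite{TM} and make both ellipses circular at once.

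Section \ref{sec:prelim} fixes notation, and Section \ref{sec:split} contains the change of coordinates. The bounds valid in both dimensions are proved in Sections \ref{sec:elem} and \ref{sec:main}, and their planar refinements in Section \ref{sec:2d}. Section \ref{sec:example} gives the example.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded Lipschitz domain, and let $V\in H^1(\Omega;\mathbb C)$ be a weak solution of \eqref{pde}. We write $\avg{\cdot}$ for the average over $\Omega$. The phases are measurable sets with volume fractions $f\al=\avg{\chi\al}\in(0,1)$. Subscripts 1 and 2 on a field or vector denote its real and imaginary parts. The dot product is bilinear, and $\|\uu\|^2=\overline\uu\cdot\uu$. We set
\[
 \E\al=\chi\al\E,\qquad \m\al=\avg{\E\al},\qquad \eta\al=\avg{\|\E\al\|^2}.
\]
As in \cite{TM}, we assume throughout that $\re\sigma\al>0$, that $\eta\al\neq0$, and that
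\[
 \beta:=\im\bigl(\overline{\sigma\one}\sigma\two\bigr)\ne0 .
\]
The last condition says that $\sigma\one$ and $\sigma\two$ are linearly independent over $\mathbb R$. A \emph{test value} is a number $f\in(0,1)$. In formulas concerning phase $\alpha$, the symbol $f_*$ stands for $f$ if $\alpha=1$ and for $1-f$ if $\alpha=2$.

If a square-integrable field $\uu\not\equiv0$ vanishes outside phase $\alpha$, then the Cauchy--Schwarz inequality for $\avg{\chi\al\uu}$ gives
\begin{equation}\label{CS}
 \phi(\uu):=\frac{\|\avg{\uu}\|^2}{\avg{\|\uu\|^2}}\le f\al,
 \quad\text{with equality if and only if $\uu$ is constant in phase $\alpha$.}
\end{equation}

\section{The Splitting Method}\label{sec:split}

\subsection{Null Lagrangians}

Integration by parts expresses four averages through the measurement:
\begin{align*}
 \avg\E&=-\frac1{|\Omega|}\int_{\partial\Omega}V\n, &
 \avg\J&=\frac1{|\Omega|}\int_{\partial\Omega}\mathbf x\,(\J\cdot\n),\\
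 \avg{\E\cdot\J}&=-\frac1{|\Omega|}\int_{\partial\Omega}V\,(\J\cdot\n), &
 \avg{\overline\E\cdot\J}&=-\frac1{|\Omega|}\int_{\partial\Omega}\overline V\,(\J\cdot\n).
\end{align*}
Boundary integrals are understood as $H^{1/2}$--$H^{-1/2}$ pairings where necessary. Only the values of such averages enter below, so the arguments apply equally to the unit cell of a periodic composite. Splitting into phases gives
\begin{equation}\label{split}
 \m\one+\m\two=\avg\E,\qquad
 \sigma\one\m\one+\sigma\two\m\two=\avg\J,\qquad
 \sigma\one\eta\one+\sigma\two\eta\two=\avg{\overline\E\cdot\J}.
\end{equation}
Since $\beta\ne0$, these equations determine the vectors $\m\al$ and the real numbers $\eta\al$.

\subsection{Main Idea}

Call a pair $(A\one,A\two)$ of real symmetric $2\times2$ matrices \emph{compatible} if
\begin{equation}\label{system}
 \sum_{\alpha=1}^2\sigma\al\bigl(A\al_{k1}+\ii A\al_{k2}\bigr)=\avg{\E_k\cdot\J},\qquad k=1,2.
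\end{equation}
The real and imaginary parts of \eqref{system} form the linear system of \cite{TM}. Because $\J=\sigma\E$, the \emph{true pair} $A\al_{kl}=\avg{\E\al_k\cdot\E\al_l}$ is compatible. Given a compatible pair and a test value $f$, put
\begin{equation}\label{S}
 S_f\al=A\al-\frac1{f_*}\bigl[\m_k\al\cdot\m_l\al\bigr]_{k,l=1,2}.
\end{equation}

\begin{definition}
The set $\A$ of \emph{admissible} values consists of those $f\in(0,1)$ for which some compatible pair makes both $S_f\one$ and $S_f\two$ positive-semidefinite.
\end{definition}

For the true pair and $f=f\one$, the matrix $S_f\al$ is the Gram matrix of the two fields $\g\al_k=\E_k\al-\chi\al\m_k\al/f\al$. Hence $f\one\in\A$.

For a real symmetric $2\times2$ matrix $L$, let $\dev L=L_{11}-L_{22}+2\ii L_{12}$. The map $L\mapsto(\tr L,\dev L)$ is a linear bijection onto $\mathbb R\times\mathbb C$, and
\begin{equation}\label{det}
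 4\det L=(\tr L)^2-|\dev L|^2 .
\end{equation}
Define the known quantities
\begin{equation}\label{tW}
 t_f\al=\eta\al-\frac{\|\m\al\|^2}{f_*},\qquad
 W_f=\avg{\E\cdot\J}-\frac{\sigma\one\,\m\one\cdot\m\one}{f}-\frac{\sigma\two\,\m\two\cdot\m\two}{1-f},
\end{equation}
and set $z\one=0$ and $z\two=W_f$.

\begin{lemma}\label{lem:coord}
For each test value $f$, the number $z=\sigma\one\dev S_f\one$ parametrizes the compatible pairs bijectively by $\mathbb C$, and
\begin{equation}\label{circle}
 \tr S_f\al=t_f\al,\qquad
 4|\sigma\al|^2\det S_f\al=\bigl(|\sigma\al|\,t_f\al\bigr)^2-|z-z\al|^2 .
\end{equation}
The coordinates $(x,y)=(A_{11}\one,A_{11}\two)$ used in \cite{TM} are related to $z$ by an invertible real-affine map.
\end{lemma}

\begin{proof}
Take the first equation of \eqref{system} minus and plus $\ii$ times the second. This gives the equivalent system
\[
 \sum_\alpha\sigma\al\tr A\al=\avg{\overline\E\cdot\J},\qquad
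 \sum_\alpha\sigma\al\dev A\al=\avg{\E\cdot\J}.
\]
By \eqref{split} and $\beta\ne0$, the first of these says that $\tr A\al=\eta\al$. The matrix $L=[\m_k\al\cdot\m_l\al]$ has $\tr L=\|\m\al\|^2$ and $\dev L=\m\al\cdot\m\al$. A pair is therefore compatible if and only if
\[
 \tr S_f\al=t_f\al\quad(\alpha=1,2)\qquad\text{and}\qquad
 \sigma\one\dev S_f\one+\sigma\two\dev S_f\two=W_f .
\]
So $z$ is free and determines the pair, and \eqref{det} gives \eqref{circle}. Finally, $2L_{11}=\tr L+\re\dev L$ for every symmetric $L$, whence
\begin{equation}\label{xy}
 2x=\re(z/\sigma\one)+\text{const},\qquad 2y=-\re(z/\sigma\two)+\text{const}.
\end{equation}
This map is invertible because $\sigma\one/\sigma\two$ is not real.
\end{proof}

\section{Elementary Bounds}\label{sec:elem}

Define
\[
 f_{e,l}=\phi(\E\one)=\frac{\|\m\one\|^2}{\eta\one},\qquad
 f_{e,u}=1-\phi(\E\two)=1-\frac{\|\m\two\|^2}{\eta\two},
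\]
and let $\A_e=[f_{e,l},f_{e,u}]\cap(0,1)$. This is the set of test values at which both traces $t_f\al$ are nonnegative, so $\A\subseteq\A_e$. Applying \eqref{CS} to $\E\one$ and $\E\two$ gives the first theorem.

\begin{theorem}[Elementary Bounds]\label{thm:elem}
If $\beta\ne0$ and $\eta\one,\eta\two\ne0$, then $f_{e,l}\le f\one\le f_{e,u}$. The lower bound is an equality exactly when $\E$ is a nonzero constant in phase 1, and the upper bound exactly when $\E$ is a nonzero constant in phase 2.
\end{theorem}

Both bounds are attained, for instance, by a laminate carrying a uniform field parallel to its layers.

\section{More Sophisticated Bounds}\label{sec:main}

Fix $f$, and let $\rho\one,\rho\two\ge0$ be any two radii. Define quadratic polynomials $p\al(x,y)$ by
\begin{equation}\label{p}
 4|\sigma\al|^2p\al=(\rho\al)^2-|z-z\al|^2 .
\end{equation}
The set $\{p\al\ge0\}$ is a disk in the $z$-plane. We denote by $\rr\al$ the point $(x,y)$ corresponding to its center $z\al$; this is where $p\al$ is largest.

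To state the test of \cite{TM} we need its discriminant. The terms $|z|^2$ cancel in the combination
\begin{equation}\label{mu}
 |\sigma\one|^2p\one-|\sigma\two|^2p\two=:\mu_4x+\mu_5y+\mu_6 .
\end{equation}
Let $\Delta=\nu_2^2-4\nu_1\nu_3$, where
\[
 q(x)=\nu_1x^2+\nu_2x+\nu_3:=\mu_5^2\,p\one\Bigl(x,-\frac{\mu_4x+\mu_6}{\mu_5}\Bigr).
\]
After expansion the $\nu_j$ are polynomials in $\mu_4,\mu_5,\mu_6$, so they are defined even when $\mu_5=0$.

\begin{lemma}\label{lem:disks}
Let $\mathcal E=\{p\one\ge0\}\cap\{p\two\ge0\}$.
\begin{enumerate}
\item[(1)] $\mathcal E\ne\emptyset$ if and only if $|W_f|\le\rho\one+\rho\two$.
\item[(2)] If $\Delta\ge0$ and $\mu_5\ne0$, then $\mathcal E\ne\emptyset$.
\item[(3)] If $\Delta<0$, then $\mathcal E=\emptyset$ if and only if $p\one(\rr\two)<0$ and $p\two(\rr\one)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centers of the two disks are a distance $|W_f|$ apart, which proves (1).

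If $\mu_5=0$, then $q$ is a multiple of $(\mu_4x+\mu_6)^2$ and $\Delta=0$. So $\mu_5\ne0$ in both (2) and (3). Then $q$ has degree two, since the quadratic part of $p\one$ is negative-definite. By \eqref{mu}, its real roots are the abscissas of the points where $p\one=p\two=0$. Thus $\Delta\ge0$ exactly when the two boundary circles meet, and (2) follows.

If the circles do not meet, then either $|W_f|>\rho\one+\rho\two$ and $\mathcal E=\emptyset$, or $|W_f|<|\rho\one-\rho\two|$ and $\mathcal E\ne\emptyset$. The two inequalities in (3) together say that $|W_f|>\max\{\rho\one,\rho\two\}$. This holds in the first case and fails in the second.
\end{proof}

Now let $f\in\A_e$ and choose $\rho\al=|\sigma\al|t_f\al$. Write $p_f\al$ and $\Delta_f$ for the resulting polynomials and discriminant. By \eqref{circle}, $p_f\al=\det S_f\al$. A symmetric $2\times2$ matrix with nonnegative trace is positive-semidefinite exactly when its determinant is nonnegative. Hence $f\in\A$ if and only if $\mathcal E\neq\emptyset$, and Lemma \ref{lem:disks} yields the following.

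\begin{theorem}\label{thm:main}
Let $\beta\ne0$ and $\eta\one,\eta\two\ne0$. Then $f\one\in\A\subseteq\A_e$, and a value $f\in\A_e$ belongs to $\A$ if and only if
\begin{equation}\label{main}
 |W_f|\le|\sigma\one|\,t_f\one+|\sigma\two|\,t_f\two .
\end{equation}
Moreover, for $f\in\A_e$:
\begin{enumerate}
\item[(1)] if $\Delta_f\ge0$ and $\mu_5\ne0$, then $f\in\A$;
\item[(2)] if $\Delta_f<0$, then $f\notin\A$ exactly when $p_f\one(\rr\two)$ and $p_f\two(\rr\one)$ are both negative.
\end{enumerate}
\end{theorem}

\begin{remark}
The left side of \eqref{mu} is a constant minus $\frac12\re(\overline{W_f}z)$. By \eqref{xy}, varying $y$ at fixed $x$ moves $z$ parallel to $\ii\sigma\one$. Therefore
\begin{equation}\label{degenerate}
 \mu_5=0\quad\Longleftrightarrow\quad W_f/\sigma\one\in\mathbb R .
\end{equation}
In that case $\Delta_f=0$ whatever the radii, so the discriminant carries no information, while \eqref{main} still decides admissibility. Statement (1) appears in \cite{TM} without the condition $\mu_5\ne0$. Section \ref{sec:example} shows that the condition cannot be dropped.
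\end{remark}

\begin{remark}
The set $\A$ is an interval. Indeed, the Gram matrix in \eqref{S} is positive-semidefinite and $1/f_*$ is convex in $f$. So for each $\mathbf c\in\mathbb R^2$, the function $\mathbf c\cdot S_f\al\mathbf c$ is jointly concave in $f$ and the compatible pair. The set on which all these functions are nonnegative is convex, and $\A$ is its projection to the $f$-axis.
\end{remark}

\section{Additional Null Lagrangians in Two Dimensions}\label{sec:2d}

In this section $d=2$ and $|\sigma\one|\ne|\sigma\two|$. Let
\[
 \Rp=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad B\al=\avg{\E_1\al\cdot\Rp\E_2\al}.
\]
Two more averages can be measured \cite{KKM,TM}:
\[
 \avg{\E_1\cdot\Rp\E_2}=\frac1{|\Omega|}\int_{\partial\Omega}V_1\,\partial_sV_2,\qquad
 \avg{\J_1\cdot\Rp\J_2}=\frac1{|\Omega|}\int_{\partial\Omega}U_1\,\partial_sU_2 .
\]
Here $s$ is counterclockwise arc length and $U$ is a stream function: $\J=\Rp\nabla U$, so that $\partial_sU=\J\cdot\n$. Both identities follow by integration by parts. The second, here as in \cite{TM}, presupposes a single-valued $U$, which exists if $\Omega$ is simply connected.

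Since $\J_1\cdot\Rp\J_2=|\sigma|^2\,\E_1\cdot\Rp\E_2$, the two averages equal $B\one+B\two$ and $|\sigma\one|^2B\one+|\sigma\two|^2B\two$. Hence $B\one$ and $B\two$ are known.

\subsection{Improved Elementary Bounds}

The real fields $\vv_\pm\al=\E_1\al\pm\Rp\E_2\al$ satisfy
\begin{equation}\label{v}
 \avg{\|\vv_\pm\al\|^2}=\eta\al\pm2B\al,\qquad
 \|\avg{\vv_\pm\al}\|^2=\|\m\al\|^2\pm2\,\m_1\al\cdot\Rp\m_2\al .
\end{equation}
Assuming that none of them vanishes identically, we can therefore compute
\[
 \widetilde f_{e,l}=\max_\pm\phi(\vv_\pm\one),\qquad
 \widetilde f_{e,u}=1-\max_\pm\phi(\vv_\pm\two).
\]
By \eqref{CS} these are lower and upper bounds for $f\one$, with the equality cases given there. To compare them with the previous bounds, note that \eqref{v} implies
\[
 \bigl(\phi(\vv_\pm\al)-\phi(\E\al)\bigr)\avg{\|\vv_\pm\al\|^2}
 =\pm2\bigl(\m_1\al\cdot\Rp\m_2\al-\phi(\E\al)B\al\bigr).
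\]
If the right side is zero, both ratios $\phi(\vv_\pm\al)$ equal $\phi(\E\al)$. Otherwise one of them is strictly larger. We collect these facts.

\begin{theorem}[Improved Elementary Bounds]\label{thm:elem2}
Let $d=2$, $\beta\ne0$, $|\sigma\one|\ne|\sigma\two|$, and let $\eta\al\ne0$ and $\vv_\pm\al\not\equiv0$ for $\alpha=1,2$. Then
\[
 f_{e,l}\le\widetilde f_{e,l}\le f\one\le\widetilde f_{e,u}\le f_{e,u}.
\]
From left to right, the four inequalities are equalities if and only if, respectively,
\begin{enumerate}
\item[(1)] $B\one f_{e,l}=\m_1\one\cdot\Rp\m_2\one$;
\item[(2)] $\vv_+\one$ or $\vv_-\one$ is a nonzero constant in phase 1;
\item[(3)] $\vv_+\two$ or $\vv_-\two$ is a nonzero constant in phase 2;
\item[(4)] $B\two(1-f_{e,u})=\m_1\two\cdot\Rp\m_2\two$.
\end{enumerate}
\end{theorem}

\subsection{More Sophisticated Bounds}

For a compatible pair and a test value $f$, put
\[
 b_f\al=B\al-\frac{\m_1\al\cdot\Rp\m_2\al}{f_*},\qquad
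 M_f\al=\begin{bmatrix}S_f\al&b_f\al\Rp\\[2pt]-b_f\al\Rp&S_f\al\end{bmatrix}.
\]

\begin{definition}
The set $\tA$ consists of those $f\in(0,1)$ for which some compatible pair makes both $M_f\one$ and $M_f\two$ positive-semidefinite.
\end{definition}

This is the restricted admissible set of \cite{TM}. (That paper writes $|b_f\al|$ in place of $b_f\al$, which at most conjugates $M_f\al$ by $\operatorname{diag}(I,-I)$.) Clearly $\tA\subseteq\A$. For the true pair and $f=f\one$, the matrix $M_f\al$ is the Gram matrix of $\g_1\al,\g_2\al,\Rp\g_1\al,\Rp\g_2\al$. Hence $f\one\in\tA$.

The quadratic form of $M_f\al$ at $(\mathbf c,\mathbf d)\in\mathbb R^4$ equals that of the Hermitian $2\times2$ matrix $S_f\al-\ii b_f\al\Rp$ at $\mathbf c+\ii\mathbf d$. Taking the trace and determinant of the latter, we see that $M_f\al$ is positive-semidefinite if and only if
\begin{equation}\label{psd}
 t_f\al\ge0\qquad\text{and}\qquad \widetilde p_f\al:=\det S_f\al-(b_f\al)^2\ge0 .
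\end{equation}
Set $t_{f,\pm}\al=t_f\al\pm2b_f\al$. By \eqref{v} and \eqref{circle},
\begin{equation}\label{circle2}
 t_{f,\pm}\al=\avg{\|\vv_\pm\al\|^2}-\frac{\|\avg{\vv_\pm\al}\|^2}{f_*},\qquad
 4|\sigma\al|^2\,\widetilde p_f\al=|\sigma\al|^2\,t_{f,+}\al t_{f,-}\al-|z-z\al|^2 .
\end{equation}
Thus \eqref{psd} forces the sum and the product of $t_{f,+}\al$ and $t_{f,-}\al$ to be nonnegative, and so both numbers are nonnegative. All four numbers $t_{f,\pm}\al$ are nonnegative exactly when $f$ lies in $\tA_e:=[\widetilde f_{e,l},\widetilde f_{e,u}]\cap(0,1)$.

For $f\in\tA_e$ the trace condition in \eqref{psd} holds, and $\widetilde p_f\al$ has the form \eqref{p} with $\rho\al=|\sigma\al|(t_{f,+}\al t_{f,-}\al)^{1/2}$. Let $\widetilde\Delta_f$ be the discriminant for these radii. The centers $\rr\al$ and the coefficient $\mu_5$ are the same as before. A second application of Lemma \ref{lem:disks} gives the final theorem.

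\begin{theorem}\label{thm:main2}
Under the hypotheses of Theorem \ref{thm:elem2}, we have $f\one\in\tA\subseteq\A\cap\tA_e$, and a value $f\in\tA_e$ belongs to $\tA$ if and only if
\begin{equation}\label{main2}
 |W_f|\le|\sigma\one|\sqrt{t_{f,+}\one\,t_{f,-}\one}+|\sigma\two|\sqrt{t_{f,+}\two\,t_{f,-}\two}\,.
\end{equation}
Moreover, for $f\in\tA_e$:
\begin{enumerate}
\item[(1)] if $\widetilde\Delta_f\ge0$ and $\mu_5\ne0$, then $f\in\tA$;
\item[(2)] if $\widetilde\Delta_f<0$, then $f\notin\tA$ exactly when $\widetilde p_f\one(\rr\two)$ and $\widetilde p_f\two(\rr\one)$ are both negative.
\end{enumerate}
\end{theorem}

\begin{remark}
The set $\tA$ is also an interval. The argument for $\A$ applies, because $M_f\al$ is an affine function of the compatible pair minus $1/f_*$ times the Gram matrix of $\m_1\al,\m_2\al,\Rp\m_1\al,\Rp\m_2\al$.
\end{remark}

\subsection{Degenerate Cases}

If one of the fields $\vv_\pm\al$ vanishes identically, the corresponding $t_{f,\pm}\al$ is zero for every $f$. We then omit its ratio from the definition of $\widetilde f_{e,l}$ or $\widetilde f_{e,u}$. The disk for that phase is a point, and Theorem \ref{thm:main2} holds with the same proof.

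\section{Example}\label{sec:example}

The proofs above do not depend on this section. Let $\Omega=(0,1)^d$, let phase 1 be $\{x_1<3/4\}$, and take $\sigma\one=1+\ii$ and $\sigma\two=1$. Put
\[
 V=x_2+\ii h,\qquad h=k\,\mathrm e^{8\pi x_2}\cos(8\pi x_1),
\]
with $k>0$ chosen so that $\avg{\|\nabla h\|^2}=1/2$. The function $V$ is harmonic and its normal derivative vanishes on the interface, so it solves \eqref{pde}.

Each phase spans a whole number of periods in $x_1$, and $\|\nabla h\|^2$ depends only on $x_2$. Hence $\avg{\chi\al\nabla h}=0$ and $\avg{\chi\al\|\nabla h\|^2}=f\al/2$. Writing $\mathbf e$ for the unit vector along the $x_2$-axis, we obtain
\[
 \m\al=-f\al\mathbf e,\qquad \eta\al=\tfrac32f\al,\qquad \avg{\E\al\cdot\E\al}=\tfrac12f\al .
\]
It follows that $\A_e=[\frac12,\frac56]$ and
\[
 t_f\one=\frac98-\frac9{16f},\qquad t_f\two=\frac38-\frac1{16(1-f)},\qquad
 W_f=\sigma\one\Bigl(t_f\one-\frac34\Bigr)+\sigma\two\Bigl(t_f\two-\frac14\Bigr).
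\]

At $f=2/3$ we have $W_f=-(17+15\ii)/32$, and \eqref{main} would require $\sqrt{514}\le9\sqrt2+6$, which is false. Since $\A$ is an interval containing $f\one=3/4$, it lies to the right of $2/3$. So Theorem \ref{thm:main} raises the elementary lower bound from $1/2$ to at least $2/3$, in both two and three dimensions.

At $f=1/2$ we have $t_f\one=0$, $t_f\two=1/4$ and $W_f=-\frac34\sigma\one$. Thus \eqref{main} fails and $f\notin\A$. However, $\mu_5=0$ by \eqref{degenerate}, so $\Delta_f=0$. This shows that the condition $\mu_5\ne0$ is needed in Theorem \ref{thm:main}(1).

When $d=2$ we also have $B\al=0$ and $\m_2\al=0$. Then $b_f\al=0$ and $\vv_\pm\al\not\equiv0$, so $\tA_e=\A_e$, $\tA=\A$ and $\widetilde\Delta_f=\Delta_f$. The same value $f=1/2$ therefore shows that the condition is needed in Theorem \ref{thm:main2}(1).

\end{document}
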